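\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\df}{\mathrm d}
\newcommand{\im}{\mathrm i}
\newcommand{\en}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ia}{\mathsf a}
\newcommand{\ib}{\mathsf b}
\newcommand{\ip}{\mathsf p}
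\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\title[Existence and non-uniqueness for the stochastic NLS]{The stochastic nonlinear Schr\"odinger equation in the energy space: existence for all defocusing powers and non-uniqueness in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global martingale solutions of the nonlinear Schr\"odinger equation with conservative multiplicative noise without heat kernel bounds, volume doubling or Sobolev embeddings. The result covers every defocusing power on every Riemannian manifold and every open set, and it allows unbounded noise operators. We then show that uniqueness can fail, even for subcritical powers. On a suitable bounded domain in $\R^3$, the cubic defocusing equation has two $H^1_0$-solutions with the same initial value and mutually singular laws. This includes the deterministic equation.
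\end{abstract}
\maketitle

\section{Introduction}

We study finite energy solutions of the problem
\begin{equation}\label{NLS}
\left\{\begin{aligned}
\df u(t)&=\big(-\im Au(t)-\im F(u(t))\big)\df t-\im\sum_{m=1}^\infty B_mu(t)\circ\df\beta_m(t),\qquad t>0,\\
u(0)&=u_0.
\end{aligned}\right.
\end{equation}
Here $A\ge0$ and $B_m$ are selfadjoint operators on $H=L^2(M)$, the $\beta_m$ are independent Brownian motions, and $F$ is modelled on $\pm|u|^{\alpha-1}u$. The functions of finite energy form the space
\[V:=E_A\cap L^{\alpha+1}(M),\qquad E_A:=\mathcal D(A^{1/2}).\]

Brze\'zniak, Hornung and Weis \cite[Theorem 1.1]{BHW} constructed a martingale solution when $E_A$ is compactly embedded in $L^{\alpha+1}(M)$. Hornung \cite{H} extended their theorem to unbounded domains and to manifolds with bounded geometry and non-negative Ricci curvature. Both papers truncate the noise by Littlewood--Paley operators, and both require that
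\begin{itemize}
\item $M$ lies in a doubling space and an operator commuting with $A$ has generalized Gaussian bounds,
\item the power $\alpha$ is energy-subcritical,
\item the operators $B_m$ are bounded on $H$, $E_A$ and $L^{\alpha+1}(M)$.
\end{itemize}
On $\R^d$, Strichartz estimates give well-posedness for subcritical and critical powers, see e.g.\ \cite{SvW,Z}. Arbitrary powers on the torus are treated in \cite{BFMZ} for regular data, but with a nonlinear noise designed to prevent blow-up. Our first aim is to remove all three restrictions above.

\begin{Theorem}\label{main}
Let Assumptions \ref{AF} and \ref{AB} hold and let $u_0\in V$ with $\norm{u_0}_H\le\varrho$. Then \eqref{NLS} has a martingale solution on $[0,\infty)$. Almost surely, its paths are continuous in $H$ and weakly continuous in $V$, and $\norm{u(t)}_H=\norm{u_0}_H$ for all $t$. For all $r,T\in[1,\infty)$,
\begin{equation}\label{moments}
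\E\sup_{t\le T}\Big(1+\norm{u(t)}_{E_A}^2+\norm{u(t)}_{L^{\alpha+1}}^{\alpha+1}\Big)^r\le C\,\en(u_0)^r,
\end{equation}
where $\en$ is the energy from Assumption \ref{AF} and $C$ does not depend on $u_0$.
\end{Theorem}

This contains the existence theorems of \cite{BHW} and \cite{H}, see Proposition \ref{old}. For the Laplacian with a defocusing power, no condition on the geometry or the exponent remains.

\begin{Corollary}\label{manifold}
Let $M$ be any Riemannian manifold, complete or not, for instance any open subset of $\R^d$. Let $A=-\Delta$ with form domain $H^1_0(M)$ or $H^1(M)$. Let $B_mu=e_mu$ with real functions satisfying $\sum_m\norm{e_m}_{W^{1,\infty}}^2<\infty$, and let $u_0\in V$. Then the conclusion of Theorem \ref{main} holds if
\begin{itemize}
\item[i)] $F(u)=|u|^{\alpha-1}u$ with any $\alpha\in(1,\infty)$, or
\item[ii)] $M\subset\R^d$, $E_A=H^1_0(M)$, $F(u)=-|u|^{4/d}u$ and $\norm{u_0}_{L^2}<\norm{Q}_{L^2}$, where $Q$ is the ground state of $-\Delta Q+Q=Q^{1+4/d}$ on $\R^d$.
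\end{itemize}
\end{Corollary}

In the proof, the noise operators are never approximated. We use the splitting-up method, in a time-changed form similar to \cite{GK}, and run the groups $e^{-\im sB_m}$ exactly. In the deterministic steps we use a Galerkin space which contains the current state, so that no projection changes the energy.

One would like to add to Theorem \ref{main} that the solution is unique, and hence probabilistically strong. For the cubic equation, uniqueness holds on planar domains by Vladimirov's argument, see \cite{Vl} and \cite[Section 7]{BHW}. It also holds on closed manifolds of dimension three, by Burq, G\'erard and Tzvetkov \cite{BGT} without noise and by \cite{BHW3} with noise. Our second aim is to show that it fails on three-dimensional domains, in a situation already covered by \cite{BHW}. Let $\iota(x)=(-x_1,-x_2,x_3)$, and call a function $v$ \emph{even} if $v\circ\iota=v$ and \emph{odd} if $v\circ\iota=-v$.

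\begin{Theorem}\label{nonunique}
There are a bounded connected open set $M=\iota(M)\subset\R^3$ and an odd $u_0\in H^1_0(M)$ with the following property. Let $e_m$ be real even functions with $\sum_m(\norm{e_m}_{L^\infty}+\norm{\nabla e_m}_{L^3})^2<\infty$. Then the Dirichlet problem
\begin{equation}\label{cubic}
\df u=\big(\im\Delta u-\im|u|^2u\big)\df t-\im\sum_{m=1}^\infty e_mu\circ\df\beta_m,\qquad u(0)=u_0,
\end{equation}
has two martingale solutions $u$ and $\tilde u$ as in Theorem \ref{main} such that, almost surely, $u(t)$ is odd for all $t$, whereas there are arbitrarily small $t>0$ for which $\tilde u(t)$ is not odd.
\end{Theorem}

Thus uniqueness in law fails, and by the Yamada--Watanabe theorem \cite{Ku} so does pathwise uniqueness. The choice $e_m=0$ gives two solutions of the deterministic equation in $L^\infty(0,\infty;H^1_0(M))$ which conserve the mass and whose energy never exceeds its initial value. The earlier non-uniqueness results for the cubic equation known to us, due to Christ \cite{Ch} and Peng \cite{Pe}, concern solutions far below the energy space.

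The domain is a tower of shrinking boxes joined by small windows. Each box carries an unstable resonant quartet of modes, and the instability of a box triggers that of the next larger one. In this way a perturbation arrives from infinitely small scales in finite time. Chains of resonant quartets were used by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} to move energy to high frequencies. Cascades of simple systems across scales appear in fluid dynamics in the work of Tao \cite{T} and, for non-uniqueness, in \cite{Pa,HQSZ}. Our domain is not Lipschitz, and we leave open whether uniqueness fails on smooth domains or for noise without symmetry. We also do not decide whether some solution of \eqref{cubic} is probabilistically strong.

Sections 2 and 3 contain the assumptions and examples. Section 4 provides a compactness result, which we apply in Section 5 to prove Theorem \ref{main}. Theorem \ref{nonunique} is proved in Section 6, with an elliptic lemma postponed to the appendix.

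\section{Notation and Assumptions}

Let $M$ be a $\sigma$-finite measure space such that $H=L^2(M;\C)$ is separable, let $A\ge0$ be selfadjoint on $H$, and let $\alpha>1$. The space $V$ is separable and reflexive. We denote its antidual by $V^*$, the duality by $\dual\cdot\cdot$ and the inner product of $H$ by $(\cdot,\cdot)$. As usual, $\dual{Av}\psi=(A^{1/2}v,A^{1/2}\psi)$. We fix $\varrho>0$ and put
\[V_\varrho:=\{v\in V:\norm v_H\le\varrho\},\qquad N(v):=1+\norm v_{E_A}^2+\norm v_{L^{\alpha+1}}^{\alpha+1}.\]
We write $a\lesssim b$ for $a\le Cb$, and $a\eqsim b$ for $a\lesssim b\lesssim a$.

\begin{Assumption}\label{AF}
\begin{itemize}
\item[i)] The map $F:V\to V^*$ is Lipschitz on bounded sets, $\Ima\dual{F(v)}v=0$, and there is $\hat F\in C^1(V,\R)$ with $\hat F'[v]h=\Real\dual{F(v)}h$.
\item[ii)] If $v_n\rightharpoonup v$ in $V$ and $F(v_n)\rightharpoonup f$ in $V^*$, then $\Ima\dual fv=0$. If moreover $v_n\to v$ in $H$, then $f=F(v)$.
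\item[iii)] After adding a constant to $\hat F$, the energy $\en(v):=\frac12\norm{A^{1/2}v}_H^2+\hat F(v)$ satisfies $N\lesssim\en$ on $V_\varrho$.
\end{itemize}
\end{Assumption}

Given i), condition ii) holds whenever $F$ is weakly sequentially continuous. Conditions of this kind come from the deterministic theory, see \cite[Chapter 3]{C} and \cite{OSY}.

\begin{Assumption}\label{AB}
Each $B_m$ is selfadjoint on $H$ with $V\subset\mathcal D(B_m)$ and $e^{-\im sB_m}V\subset V$ for $s\in\R$. There is $(\kappa_m)\in\ell^2$ such that, for all $v\in V_\varrho$, the function $g(s):=\en(e^{-\im sB_m}v)$ is of class $C^2$ and
\[\norm{B_mv}_H\le\kappa_m\norm v_V,\qquad|g'(0)|\le\kappa_mN(v),\qquad g''(0)\le\kappa_m^2N(v).\]
\end{Assumption}

\begin{Definition}
A \emph{martingale solution} of \eqref{NLS} consists of a filtered probability space with the usual conditions, independent Brownian motions $\beta_m$ with respect to its filtration, and an adapted process $u$ with weakly continuous paths in $V$, such that for every $\psi\in V$, almost surely for all $t\ge0$,
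\[(u(t)-u_0,\psi)=-\im\int_0^t\dual{Au+F(u)}\psi\df s-\frac12\sum_m\int_0^t(B_mu,B_m\psi)\df s-\im\sum_m\int_0^t(u,B_m\psi)\df\beta_m.\]
\end{Definition}

In the setting of \cite{BHW} we have $V=E_A$, and this is the It\^o form of \eqref{NLS} used there.

\section{Examples}

\begin{Prop}\label{old}
The hypotheses of the existence theorem of \cite{BHW}, and those of \cite{H}, imply Assumptions \ref{AF} and \ref{AB} for every $\varrho$.
\end{Prop}

\begin{proof}
Let $p=\alpha+1$. In both papers $V=E_A$, and $F\in C^1(L^p,L^{p'})$ has an antiderivative and satisfies
\begin{equation}\label{growth}
\Ima\dual{F(v)}v=0,\qquad\norm{F(v)}_{L^{p'}}\lesssim\norm v_{L^p}^\alpha,\qquad\norm{F'[v]}_{L^p\to L^{p'}}\lesssim\norm v_{L^p}^{\alpha-1}.
\end{equation}
This gives i). Further, either $\norm v_{L^p}^p\lesssim\hat F(v)$, or $|\hat F(v)|\lesssim\norm v_{L^p}^p\lesssim\norm v_H^{p-s}\norm v_{E_A}^s$ with $s<2$. So iii) holds, in the second case by Young's inequality.

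In \cite{BHW}, ii) follows from the compactness of $E_A\hookrightarrow L^p$. In \cite{H}, there are sets $M_k\uparrow M$ such that $v_n\rightharpoonup v$ in $E_A$ implies $v_n\to v$ in $L^p(M_k)$, and $\Ima\dual{F(v_n)}{\one_{M_k}v_n}=0$. Letting $n\to\infty$ and then $k\to\infty$ gives the first half of ii). The second half follows by interpolation, since $\mathcal D(A^\gamma)\hookrightarrow L^p$ is assumed for some $\gamma<\frac12$.

Finally, the norms of $B_m$ on $H$, $E_A$ and $L^p$ are assumed to be square summable. Hence $s\mapsto e^{-\im sB_m}v$ is smooth in $V$, and
\begin{align*}
g'(0)&=\Real\dual{Av+F(v)}{-\im B_mv},\\
g''(0)&=\norm{A^{1/2}B_mv}_H^2+\Real\dual{F'[v]\im B_mv}{\im B_mv}-\Real\dual{Av+F(v)}{B_m^2v}.
\end{align*}
Assumption \ref{AB} follows from \eqref{growth}. This last argument does not use $V=E_A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{manifold}]
The powers satisfy \eqref{growth}, so Assumptions \ref{AF} i) and \ref{AB} follow as above. If $v_n\rightharpoonup v$ in $V$, then $v_n\to v$ in $L^2_{\rm loc}$ by Rellich's theorem in charts. As $F(v_n)$ is bounded in $L^{p'}$, it converges weakly to $F(v)$. Coercivity is clear in case i). In case ii) it holds for $\varrho<\norm Q_{L^2}$ by Weinstein's inequality \cite{W},
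\[\tfrac1p\norm v_{L^p}^p\le\tfrac12\big(\norm v_{L^2}/\norm Q_{L^2}\big)^{4/d}\norm{\nabla v}_{L^2}^2,\qquad p=2+\tfrac4d.\qedhere\]
\end{proof}

\begin{Remark}
Transport noise is also admissible. Let $M$ be a closed manifold, $A=-\Delta$ and $F$ a defocusing power. Let $X_m$ be smooth divergence-free vector fields with $\sum_m\norm{X_m}_{C^2}^2<\infty$, and $B_m=-\im X_m\cdot\nabla$. Then $e^{-\im sB_m}$ is the composition with a volume-preserving flow. Up to a constant, $g(s)$ is the Dirichlet energy of $v$ for the metric transported by this flow. Hence Assumption \ref{AB} holds with $\kappa_m=C\norm{X_m}_{C^2}$.
\end{Remark}

\section{Compactness}

We fix a sequence $(\psi_l)_{l\in\N}$ whose span is dense in $V$. The next result will be applied both to approximate and to exact solutions.

\begin{Prop}\label{compact}
Let $\theta^n_m$, $m\ge0$, be deterministic, continuous and non-decreasing functions with $\theta_m^n(0)=0$, $\theta^n_m(t)\le t+1$ and $\theta^n_m(t)\to t$ as $n\to\infty$. For each $n$, let $\beta^n_m$, $m\ge1$, be continuous real martingales starting at $0$ with $\langle\beta^n_m,\beta^n_{m'}\rangle=\delta_{mm'}\theta^n_m$, and let $u_n$ be adapted and weakly continuous in $V$. Suppose that
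\begin{itemize}
\item[a)] $u_n(0)$ is deterministic, $u_n(0)\to u_0$ in $V$, and $\norm{u_n(t)}_H=\norm{u_n(0)}_H$;
\item[b)] $C_{r,T}:=\sup_n\E\sup_{t\le T}N(u_n(t))^r<\infty$ for all $r,T$;
\item[c)] for $l\le n$, with $M^l_n:=-\im\sum_m\int_0^\cdot(u_n,B_m\psi_l)\df\beta^n_m$,
\[(u_n(t)-u_n(0),\psi_l)=-\im\int_0^t\dual{Au_n+F(u_n)}{\psi_l}\df\theta^n_0-\frac12\sum_m\int_0^t(B_mu_n,B_m\psi_l)\df\theta^n_m+M_n^l(t).\]
\end{itemize}
Then \eqref{NLS} has a martingale solution $u$ which is continuous in $H$, conserves the mass and satisfies $\E\sup_{t\le T}N(u(t))^r\le C_{r,T}$. Along a subsequence, there are copies of $u_n$ such that almost surely
\begin{equation}\label{conv}
u_n(t_n)\rightharpoonup u(t)\ \text{ in $V$ whenever }t_n\to t.
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1.} Put $G_n:=\int_0^\cdot F(u_n)\df\theta^n_0$. The monotone functions $\Theta_n:=\theta_0^n+\sum_m\kappa_m^2\theta^n_m$ converge locally uniformly and are therefore locally equicontinuous. As long as $\norm{u_n}_V$ stays below a given bound, the increments of each drift term in c) are bounded by a multiple of those of $\Theta_n$. By a), the same holds for the quadratic variation of $M^l_n$, whose real and imaginary parts are time-changed Brownian motions. Together with b), this shows that the families
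\[\big((u_n,\psi_l)\big)_l,\qquad\big(\dual{G_n}{\psi_l}\big)_l,\qquad(\beta^n_m)_m,\qquad\big(\sup_{t\le T}\norm{u_n(t)}_V\big)_{T\in\N}\]
are jointly tight in a countable product of copies of $C([0,\infty))$ and $\R$. By Skorohod's theorem, we may assume that they converge almost surely.

The functionals $(\cdot,\psi_l)$ separate the points of $V$, so they induce the weak topology on its closed balls. We obtain a weakly continuous process $u$ with \eqref{conv}, and the moment bounds follow from Fatou's lemma. Likewise $G_n(t)\rightharpoonup G(t)$ in $V^*$, where $G$ is locally Lipschitz. Denote the limit of $\beta^n_m$ by $\beta_m$, and take the usual augmentation of the filtration generated by $u$, $G$ and the $\beta_m$. As $V^*$ is reflexive, $G=\int_0^\cdot f\,\df s$ with $f$ progressively measurable and locally bounded.

\emph{Step 2.} We identify the stochastic integral as in \cite{O}. By c) and \eqref{conv}, $M^l_n(t)$ converges to
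\[M^l(t):=(u(t)-u_0,\psi_l)+\im\int_0^t\dual{Au+f}{\psi_l}\df s+\frac12\sum_m\int_0^t(B_mu,B_m\psi_l)\df s.\]
The processes $\beta^n_m$, $\beta^n_m\beta^n_{m'}-\delta_{mm'}\theta^n_m$, $M^l_n$,
\[|M^l_n|^2-\sum_m\int_0^\cdot|(u_n,B_m\psi_l)|^2\df\theta^n_m\qquad\text{and}\qquad M^l_n\beta^n_m+\im\int_0^\cdot(u_n,B_m\psi_l)\df\theta^n_m\]
are martingales. At each time they are bounded in $L^2(\Omega)$, uniformly in $n$. Testing their increments with bounded continuous functions of the past, we see that their limits are martingales. Hence the $\beta_m$ are independent Brownian motions, and $M^l+\im\sum_m\int_0^\cdot(u,B_m\psi_l)\df\beta_m$ has zero quadratic variation. Thus $u$ solves \eqref{NLS} with $f$ in place of $F(u)$.

\emph{Step 3.} We identify $f$ through the mass, as in \cite{C,H}. By \eqref{conv} and Assumption \ref{AF} ii), $\Ima\dual{F(u_n(s))}{u(t)}\to0$ as $(n,s)\to(\infty,t)$. Hence $\Ima\dual{G(t+h)-G(t)}{u(t)}=o(h)$, that is, $\Ima\dual{f(t)}{u(t)}=0$ for almost all $t$.

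Let $H_0$ be the closure of $V$ in $H$. Differentiating $e^{-\im sB_m}v$ shows that $B_mV\subset H_0$. We use the It\^o formula of \cite{KR} in the triple $V\subset H_0\subset V^*$. It states that if $\df u=v^*\df t+\df Y$, where $u$ and $v^*$ are progressively measurable and locally bounded in $V$ and $V^*$ and $Y$ is a continuous local martingale in $H_0$, then $u$ is continuous in $H_0$ and
\[\df\norm u_H^2=2\Real\dual{v^*}u\df t+2\Real(u,\df Y)+\df\langle Y\rangle.\]
In our case the first term is $-\sum_m\norm{B_mu}_H^2\df t$ and cancels the third. The second vanishes because $B_m$ is symmetric. So the mass is conserved, and by a) the convergence \eqref{conv} is strong in $H$. Assumption \ref{AF} ii) now yields $F(u_n(s))\rightharpoonup F(u(t))$ as $(n,s)\to(\infty,t)$, and therefore $f=F(u)$.
\end{proof}

\section{Construction of a martingale solution}\label{construction}

\begin{Lemma}
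For $v\in V_\varrho$ let $V_n(v):=\operatorname{span}\{v,\psi_1,\dots,\psi_n\}$. The problem
\[(\dot y,\psi)=-\im\dual{Ay+F(y)}\psi\quad\text{for all }\psi\in V_n(v),\qquad y(0)=v,\]
has a unique global solution $y(t)=\Phi_n(t,v)$ in $V_n(v)$. It conserves mass and energy, and $\Phi_n$ is Borel measurable.
\end{Lemma}

\begin{proof}
This is an ordinary differential equation with a locally Lipschitz field. The choices $\psi=y$ and $\psi=\dot y$ give the conservation laws, so Assumption \ref{AF} iii) excludes blow-up. On $\operatorname{span}\{\psi_1,\dots,\psi_n\}$, and also on its complement, an $H$-orthonormal basis of $V_n(v)$ can be chosen continuously in $v$. Hence $\Phi_n$ is continuous on both sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide each interval $[\frac kn,\frac{k+1}n)$ into $n+1$ equal parts, of types $0,1,\dots,n$. Let $\chi^n_m$ be equal to $n+1$ on the parts of type $m$ and zero elsewhere. Given independent Brownian motions $\beta_m$, put
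\[\theta^n_m(t):=\int_0^t\chi^n_m\df s,\qquad\beta^n_m(t):=\int_0^t\sqrt{\chi^n_m}\,\df\beta_m.\]
Then $|\theta^n_m(t)-t|\le\frac1n$ for $m\le n$, and $\theta^n_m=0$ for $m>n$. Set $u_n(0)=u_0$. On a part of type $m$ with left endpoint $t_0$, define
\[u_n(t):=\begin{cases}\Phi_n\big((n+1)(t-t_0),u_n(t_0)\big),&m=0,\\ \exp\big(-\im(\beta^n_m(t)-\beta^n_m(t_0))B_m\big)u_n(t_0),&m\ge1.\end{cases}\]
This process is adapted, is continuous in $H$ and has constant mass. Its energy is continuous, so it is locally bounded, and hence weakly continuous, in $V$.

For $v,\psi\in V$, the function $s\mapsto(e^{-\im sB_m}v,\psi)$ is $C^2$ with second derivative $-(B_me^{-\im sB_m}v,B_m\psi)$. The one-dimensional It\^o formula, applied on each part conditionally on $u_n(t_0)$, gives condition c) of Proposition \ref{compact}. We apply it in the same way to $\log g$. By the group property and Assumptions \ref{AF} iii) and \ref{AB}, we have $|(\log g)'|\lesssim\kappa_m$ and $(\log g)''\le C\kappa_m^2$ on $\R$. Since the parts of type $0$ conserve the energy,
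\[\log\en(u_n(t))\le\log\en(u_0)+C(t+1)+L_n(t)\]
with a continuous martingale $L_n$ satisfying $\langle L_n\rangle_t\le C(t+1)$. Therefore $\E\sup_{t\le T}e^{rL_n(t)}$ is bounded uniformly in $n$ and $u_0$. This gives b) with $C_{r,T}\lesssim\en(u_0)^r$, and Proposition \ref{compact} completes the proof.
\end{proof}

\section{Non-uniqueness of solutions on a 3d domain}

\subsection{The domain}
The construction depends on a large integer $\Lambda$ and a small $\eps\in(0,\frac13)$, which are fixed in Section \ref{cascade}. Let $\vartheta=2^{1/7}$, $\omega=(1,\vartheta,\Lambda\vartheta^3)$ and $\mu_j=\sum_i\omega_ij_i^2$ for $j\in\N^3$. We single out the indices
\[\ia=(1,1,1),\qquad\ib=(2,2,1),\qquad\ip=(1,2,1),\qquad\ip'=(2,1,1)\]
and put $q:=(\mu_\ib/\mu_\ia)^{1/2}\in(1,2)$. Note that $q\to1$ as $\Lambda\to\infty$. With $\ell_i=\pi/\sqrt{\omega_i}$ and $\ell_0=\ell_3/(q-1)$, we define the \emph{rooms}
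\[R_0:=(-\tfrac{\ell_1}2,\tfrac{\ell_1}2)\times(-\tfrac{\ell_2}2,\tfrac{\ell_2}2)\times(\ell_0,q\ell_0),\qquad R_k:=r_kR_0,\qquad r_k:=q^{-k}.\]
The top face of $R_{k+1}$ lies in the bottom face of $R_k$. For $k\ge1$ let
\[\gamma_k:=\frac1{k^2r_k},\qquad\nu_k:=\gamma_kr_k^2,\qquad h_k:=(\eps\nu_k)^{1/3},\qquad\fm_k:=\gamma_k|R_k|.\]
In the common face of $R_k$ and $R_{k+1}$ we open two \emph{windows}, the relatively open discs of radius $r_kh_k$ centred at $r_k(\frac{\ell_1}8,\frac{\ell_2}8,\ell_0)$ and at its image under $\iota$. Let $M$ be the union of all rooms and windows with $k\ge k_0$, where $k_0$ is so large that the windows are disjoint and lie inside the faces. Then $M$ is open, bounded, connected and invariant under $\iota$.

Let $\varphi_j$ be the Dirichlet eigenfunction of $R_0$ with eigenvalue $\mu_j$ which is a product of three factors $\sqrt2\sin(j_i\sqrt{\omega_i}\,\cdot)$, with coordinates measured from a corner. Put $\varphi_{k,j}:=\varphi_j(\cdot/r_k)$, extended by zero outside $R_k$. The modes $\ia,\ib$ are even and the modes $\ip,\ip'$ are odd. Our initial value is
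\[u_0:=P\sum_{k\ge k_0}\sqrt{\gamma_k}\,(\varphi_{k,\ip}+\varphi_{k,\ip'}),\qquad P:=\sqrt{8/3}.\]
It belongs to $H^1_0(M)$ because $\sum_k\gamma_kr_k<\infty$.

\begin{Lemma}\label{arith}
\begin{itemize}
\item[a)] The $\mu_j$ are distinct. We have both $\mu_{j^1}+\mu_{j^3}=\mu_{j^2}+\mu_j$ and $\int\varphi_{j^1}\varphi_{j^2}\varphi_{j^3}\varphi_j\ne0$ if and only if
\begin{equation}\label{res}
\{j^1_i,j^3_i\}=\{j^2_i,j_i\},\qquad i=1,2,3.
\end{equation}
In this case the mean of the product over $R_0$ is $(3/2)^e$, where $e$ is the number of $i$ for which all four entries agree.
\item[b)] $\mu_j=q^2\mu_l$ if and only if $(j,l)=(n\ib,n\ia)$ for some $n\in\N$.
\item[c)] For indices of length at most $K$, each of $\mu_j-\mu_l$, $\mu_j-q^2\mu_l$ and $\mu_{j^1}-\mu_{j^2}+\mu_{j^3}-\mu_j$ is either zero or of modulus $\gtrsim K^{-12}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The number $\vartheta$ has degree $7$. So the $\omega_i$, and also the six products $\omega_i\omega_{i'}$, are linearly independent over $\mathbb Q$.

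\emph{ad a).} The relation between the eigenvalues must hold in each coordinate. If the integral is non-zero, the four $i$-th entries can be given signs so that $n_1+n_3=n_2+n_4$. Together with $n_1^2+n_3^2=n_2^2+n_4^2$, this forces $\{n_1,n_3\}=\{n_2,n_4\}$. The rest is a direct computation.

\emph{ad b).} The equation $\mu_j\mu_\ia=\mu_\ib\mu_l$ must be an identity of polynomials in $\omega$. The linear forms $\mu_\ia$ and $\mu_\ib$ are not proportional, so unique factorization gives the claim.

\emph{ad c).} After multiplication by $\mu_\ia$, these numbers lie in $\mathbb Z[\vartheta]$ and have conjugates of size $O(K^2)$. The norm of a non-zero algebraic integer has modulus at least one.
\end{proof}

\subsection{The resonant system}
For $z\in\ell^2(\N^3)$ let $\cN(z)_j:=\sum(3/2)^ez_{j^1}\bar z_{j^2}z_{j^3}$, where the sum is taken over \eqref{res}. The underlying trilinear map is bounded on $\ell^2$. Indeed, fix a set of coordinates in which $j^1_i=j_i$, and let $j^3_i=j_i$ in the others. The corresponding part of the sum is dominated by a product of three Hilbert--Schmidt matrices. Symmetrization shows that
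\begin{equation}\label{weights}
\Ima\sum_jW(j)\,\cN(z)_j\bar z_j=0\qquad\text{if }W(j)=W_1(j_1)+W_2(j_2)+W_3(j_3)
\end{equation}
with bounded real $W_i$. Moreover, $\cN$ preserves the sequences supported in $\{j_3=1\}$, and those supported in $\{\ia,\ib,\ip,\ip'\}$. For the latter,
\begin{equation}\label{four}
\cN(z)_\ia=\tfrac32\Big[\big(\tfrac94|z_\ia|^2+2|z_\ib|^2+3|z_\ip|^2+3|z_{\ip'}|^2\big)z_\ia+2z_\ip z_{\ip'}\bar z_\ib\Big].
\end{equation}
The other components arise from the exchanges $\ia\leftrightarrow\ib$, $\ip\leftrightarrow\ip'$ and $(\ia,\ib)\leftrightarrow(\ip,\ip')$.

The windows contribute a linear term. Write $(k',l)\sim(k,j)$ if $|k-k'|\le1$ and $\mu_l/r_{k'}^2=\mu_j/r_k^2$. By Lemma \ref{arith}, the only such pairs of different modes are $(k,n\ib)\sim(k+1,n\ia)$. With the constant $c_*>0$ from Lemma \ref{window}, put
\begin{equation}\label{Gamma}
\Gamma_{kj,k'l}:=-c_*\sum_G(\operatorname{rad}G)^3\,\partial_{\mathbf n}\varphi_{k,j}(x_G)\,\partial_{\mathbf n}\varphi_{k',l}(x_G).
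\end{equation}
Here $G$ runs through the windows in $\partial R_k\cap\partial R_{k'}$, $x_G$ is the centre of $G$, and each normal points out of the room of the respective function. Let
\[(\cJ z)_{k,j}:=\frac1{\fm_k\gamma_k}\sum_{(k',l)\sim(k,j)}\sqrt{\gamma_k\gamma_{k'}}\;\Gamma_{kj,k'l}\,z_{k',l}.\]
The coefficients of $\cJ$ are real and of size $O(\eps|j|^2)$. The coefficient $J_k$ of $z_{k+1,\ia}$ in $(\cJ z)_{k,\ib}$ satisfies $|J_k|\eqsim\eps$, since both windows give the same non-zero contribution. The constants here depend only on $\Lambda$. As $\Gamma$ is symmetric, the equation $\im\dot z_k=\gamma_k(\cJ z)_k$ conserves
\begin{equation}\label{pairs}
\fm_k|z_{k,n\ib}|^2+\fm_{k+1}|z_{k+1,n\ia}|^2,\qquad n\in\N,
\end{equation}
and the moduli of all other components.

Now let $u$ be any solution of the equation in \eqref{cubic} as in Theorem \ref{main}, with any initial value. Its normalized coefficients are
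\[c_{k,j}(t):=\frac{e^{\im\mu_jt/r_k^2}}{\sqrt{\gamma_k}\,|R_k|}\int_{R_k}u(t)\varphi_{k,j}\,\df x.\]
To study room $k$, we use the time $s=\gamma_kt$ and the function $U(s,X):=\gamma_k^{-1/2}u(t,r_kX)$. By Sobolev's inequality on $\R^3$,
\begin{equation}\label{Ubound}
\norm{c_k}_{\ell^2}\lesssim\norm U_{L^6}\lesssim\norm{\nabla U}_{L^2}=k\norm{\nabla u}_{L^2}.
\end{equation}
Testing the equation with the function $\Psi_j$ from Lemma \ref{window} gives
\begin{equation}\label{tested}
\df\Big[e^{\im\mu_js/\nu_k}\int U\Psi_j\Big]=-\im e^{\im\mu_js/\nu_k}\int\big(\nu_k^{-1}U\rho_j+|U|^2U\Psi_j\big)\,\df s+\df Y_{k,j},
\end{equation}
where, with $e_m$ evaluated at $r_kX$,
\[\df Y_{k,j}=-e^{\im\mu_jt/r_k^2}\sum_m\Big[\frac12\Big(\int e_m^2U\Psi_j\Big)\df t+\im\Big(\int e_mU\Psi_j\Big)\df\beta_m(t)\Big].\]
We have $\int|U\Psi_j|\lesssim k|j|\norm{\nabla u}_{L^2}$. By the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, the $\frac13$-H\"older seminorm $[Y_{k,j}]$ in $t\in[0,2]$ satisfies $\E[Y_{k,j}]^2\lesssim k^2|j|^2$. Since $\sum_{k,j}k^{-2}|j|^{-4}<\infty$, the random variable
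\begin{equation}\label{Z}
Z:=\sup_{t\le2}\norm{\nabla u(t)}_{L^2}+\sup_{k,j}k^{-2}|j|^{-3}[Y_{k,j}]\qquad\text{satisfies}\qquad\E Z^2\le C.
\end{equation}
Here $k$ ranges over the large integers to which Lemma \ref{window} applies. By \eqref{moments}, $C$ is uniform for bounded sets of initial values in $H_0^1(M)$.

From now on we argue pathwise on an event $\{Z\le Z_0\}$. A quantity is called \emph{negligible} if it is $O(r_k^c)$ as $k\to\infty$ for some $c>0$. Such bounds, and all terms $o(1)$ below, may depend on $Z_0$ and the fixed parameters, but are uniform in the solution and the path.

\begin{Prop}\label{average}
There are $\eta\in(0,\frac12)$ and sets $\cI_k\subset\{|j|\le4r_k^{-\eta}\}$ such that, for large $k$, there are $C^1$-functions $z_k:[0,1]\to\ell^2$ supported in $\cI_k$ for which
\[z_k-c_k\qquad\text{and}\qquad\im\gamma_k^{-1}\dot z_k-\one_{\cI_k}\cN(z_k)-(\cJ z)_k\]
are negligible in $\ell^2$, uniformly on $[0,1]$.
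\end{Prop}

\begin{proof}
\emph{Step 1.} Let $K=K_k:=r_k^{-\eta}$ and $\Delta:=r_k^{1/6}$, and put
\[\cI_k:=\{|j|\le K_k\}\cup\{n\ib:|n\ia|\le K_{k+1}\}.\]
Then $n\ib\in\cI_k$ if and only if $n\ia\in\cI_{k+1}$, so $\cJ$ respects these supports. We define $z_k(t)$ as the mean of $\one_{\cI_k}c_k$ over $[t,t+\Delta/\gamma_k]$.

In \eqref{tested} we replace $\Psi_j$ by $\varphi_j$, using $\norm{\Psi_j-\varphi_j}_{L^6}\lesssim|j|\Delta^2$, and we estimate $Y_{k,j}$ by \eqref{Z}. For $0\le s_2-s_1\le1$ this gives
\begin{equation}\label{incr}
c_{k,j}\Big|_{s_1}^{s_2}=-\frac\im{|R_0|}\int_{s_1}^{s_2}e^{\im\mu_js/\nu_k}\int\big(\nu_k^{-1}U\rho_j+|U|^2U\varphi_j\big)\,\df s+O(k^3|j|^3\Delta^2).
\end{equation}
The inner integral is $O(k^3|j|^3)$. Hence, for every $j$, the coefficients $c_{k,j}$ and $c_{k\pm1,j}$ vary by $O(k^3|j|^3\Delta)$ on the averaging interval.

\emph{Step 2.} For $L\ge1$, let $\Pi_LU$ be the eigenfunction expansion of $U$ in each of $R_{-1},R_0,R_1$, truncated to indices of length at most $L$. Write $h=h_k$. Take a cut-off $\chi$ with $|\nabla\chi|\lesssim h^{-1}$ which equals one near the windows of these rooms and is supported in balls of radius $O(h)$. By H\"older's inequality and \eqref{Ubound}, $\norm{\chi U}_{L^2}\lesssim kh$ and $\norm{\chi U}_{L^4}\lesssim kh^{1/4}$. Hence $(1-\chi)U$ has norm $O(k)$ in $H^1_0$ of each room. Interpolating between $L^2$ and $H^1_0\subset L^6$, we obtain on the three rooms
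\begin{equation}\label{trunc}
\norm{U-\Pi_LU}_{L^4}\lesssim k\big(L^{-1/4}+L^{3/2}h^{1/4}\big).
\end{equation}
The same bound holds for the $\ell^2$-norm of $\one_{|j|>L}c_k$. With $L=K$ and Step 1, it follows that $z_k-c_k$ is negligible if $\eta$ is small.

\emph{Step 3.} For $j\in\cI_k$, the quantity $\gamma_k^{-1}\dot z_{k,j}$ is the increment \eqref{incr} over an interval of length $\Delta$, divided by $\Delta$. Call an error \emph{small} if it is $O(k^CK^Cr_k^{1/12})$ with an absolute exponent $C$.

We first replace $U$ by $\Pi_LU$ with $L=K^{20}$. By \eqref{trunc}, this costs $O(k^3K^3K^{-5})$ plus a small error for each $j$. In $\ell^2(\cI_k)$, the cost is $O(k^3K^{-1/2})$ plus a small error. The integrand is now a sum of $O(K^C)$ monomials in the coefficients, each multiplied by an exponential. By Step 1, freezing the coefficients at time $t$ causes a small error. By Lemma \ref{arith} c), every non-constant exponential has mean $O(L^{12}\nu_k/\Delta)$, so these terms are small too.

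After multiplication by $\im$, the remaining cubic terms are $\cN(\one_{|l|\le L}c_k)_j$. By \eqref{coupling}, the remaining linear terms are $(\cJ c)_{k,j}$ up to a small error, and by Step 1 the same is true with $(\cJ z)_{k,j}$. We choose $\eta$ so that small errors are negligible. Finally, $\cN(\one_{|l|\le L}c_k)-\cN(z_k)$ is negligible by Step 2 and the trilinear bound.
\end{proof}

\begin{Lemma}\label{fourmodes}
Suppose that, for all $k$, $c_k(0)$ is supported in $\{\ia,\ib,\ip,\ip'\}$ with $c_{k,\ip}(0)=c_{k,\ip'}(0)=P$ and $|c_{k,\ia}(0)|^2,|c_{k,\ib}(0)|^2\le\frac13$. Let $T>0$. Then, uniformly for $t\le T/\gamma_k$, the part of $z_k$ outside these four modes is negligible. For large $k$, the four remaining components have modulus at most $5$ on this interval.
\end{Lemma}

\begin{proof}
Let $z_k^\perp:=\one_{j_3\ge2}z_k$ and
\[\cY_k:=\sum_{n\ge2}|z_{k,n\ib}|^2+\fm_k^{-1}\sum_{l>k}\fm_l\norm{z^\perp_l}^2.\]
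Then $\cY_k\lesssim k^2$, $\norm{z_k^\perp}^2\lesssim\cY_{k-1}$, and $\cY_k(0)$ is negligible. Since $\fm_l\gamma_l\eqsim r_ll^{-4}$ and $\eta<\frac12$, we may differentiate term by term. By \eqref{pairs}, $\cJ$ does not contribute. By \eqref{weights}, neither does $\cN(z_l)$ for $l>k$. In room $k$ we use $\norm{\cN(z)^\perp}\lesssim\norm z^2\norm{z^\perp}$. The result is
\[|\dot\cY_k|\lesssim\gamma_k\big(k^2\cY_{k-1}+r_k^c\big).\]
For fixed $k$, the numbers $y_l:=\sup_{t\le T/\gamma_k}\cY_l(t)$ therefore satisfy
\[y_l\le Ck^2q^{l-k}y_{l-1}+Cr_l^c,\qquad k/2\le l\le k.\]
The products $\prod_{i=0}^{n}(Ck^2q^{-i})$ are bounded by $\exp(C'\log^2k)$ for all $n$, and by $\exp(-c'k^2)$ for $n\ge k/3$ and large $k$. Iteration shows that $y_k$ is negligible. Applying this to $k-1$, we find that $z_k^\perp$ is negligible.

Next, let $W(j)=\one_{j_1\ge3}+\one_{j_2\ge3}$ and differentiate $\sum_{j_3=1}W(j)|z_{k,j}|^2$. Again $\cJ$ does not contribute. By \eqref{weights}, the contribution of $\cN$ is $O(\gamma_kk^3\norm{z_k^\perp})$. This proves the first assertion.

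By \eqref{four} and \eqref{pairs}, the quantity
\[\frac{\fm_k}{\fm_{k+1}}\big(|z_{k,\ib}|^2+|z_{k,\ip}|^2\big)+|z_{k+1,\ia}|^2+|z_{k+1,\ip}|^2\]
now changes by a negligible amount, and the same holds with $\ip'$. Since $1\le\fm_k/\fm_{k+1}\le5$ for large $k$, it stays below $18+o(1)$. This gives the second assertion.
\end{proof}

\subsection{The cascade}\label{cascade}
We pass to a rotating frame and set
\[(a_k,b_k,p_k,p_k'):=e^{17\im\gamma_kt}(z_{k,\ia},z_{k,\ib},z_{k,\ip},z_{k,\ip'}),\qquad w_k:=(a_k,\bar b_k)\in\C^2.\]
By \eqref{four}, $(0,0,P,P)$ is then an equilibrium of an isolated room. The linearized equation for $w_k$ is $\dot w_k=\gamma_kLw_k$, where from now on
\[L:=\begin{pmatrix}-7\im&-8\im\\8\im&7\im\end{pmatrix},\qquad L^2=\sigma^2,\qquad\sigma:=\sqrt{15}.\]
Let $v=(v_1,v_2)$ be a unit eigenvector for $\sigma$. Since $(0,1)$ is not an eigenvector, we have $v_1\ne0$, and the unstable component of $(0,1)$ is $\lambda v$ with $\lambda\neq0$. We consider solutions with the initial values
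\[u_0^n:=u_0+\sqrt{\eps\gamma_n}\,\big(v_1\varphi_{n,\ia}+\bar v_2\varphi_{n,\ib}\big),\]
which converge to $u_0$ in $H^1_0(M)$. Lemma \ref{fourmodes} applies to them.

The parameters are chosen in the following order. First we take a small absolute constant $\delta$. Then we take $\Lambda$ with $q-1\le\delta^3$, and $S$ with $\exp(-\sigma S(1-q^{-1/2}))\le\delta$. Finally we take $\eps$ small in terms of $\delta,\Lambda,S$ and put $T:=\eps^{-1/3}$. None of these choices depends on the noise or on $Z_0$. In this subsection, $C$ and $O(\cdot)$ involve absolute constants, and $C_\Lambda$ depends only on $\Lambda$.

\begin{Prop}\label{domino}
There is $k_1$, depending on $Z_0$ but not on $n$, such that every solution with initial value $u_0^n$ satisfies
\begin{equation}\label{event}
\max_{t\le T/\gamma_k}\big(|c_{k,\ia}(t)|^2+|c_{k,\ib}(t)|^2\big)\ge\delta^2/16
\end{equation}
on $\{Z\le Z_0\}$ for $k_1\le k\le n$.
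\end{Prop}

\begin{proof}
Throughout, $k$ is large. In particular $q_k:=\gamma_{k+1}/\gamma_k\in[q^{1/2},q]$. For $k\le n$ put
\[D_k(t):=\max_{t'\le t}\ \max_{k/2\le l\le k}e^{-\sigma\gamma_kt'}|w_l(t')|,\]
so that $D_k(0)<\delta$. Let $\tau_k$ be the first time at which $e^{\sigma\gamma_kt}D_k(t)=\delta$ or $t=T/\gamma_k$, and let $\tau_{n+1}:=0$. By definition,
\begin{equation}\label{envelope}
|w_l(t)|\le\delta e^{\sigma\gamma_k(t-\tau_k)}\le\delta e^{\sigma\gamma_l(t-\tau_k)},\qquad t\le\tau_k,\quad k/2\le l\le k.
\end{equation}
We prove by downward induction that $\gamma_k\tau_k\ge S$ and that there is $\xi_k\in\C$ with
\begin{equation}\label{claim}
|\xi_k|\ge\delta/2,\qquad\big|e^{\sigma\gamma_k(\tau_k-t)}w_k(t)-\xi_kv\big|\le\delta^2\quad\text{for }\tau_k-S/\gamma_k\le t\le\tau_k.
\end{equation}
At $t=\tau_k$, this implies \eqref{event}.

\emph{Step 1: linearization.} Let $t\le\tau_k$ and $k/2\le l\le k$. By Proposition \ref{average}, Lemma \ref{fourmodes} and \eqref{four},
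\begin{align*}
\gamma_l^{-1}\Big|\frac{\df}{\df t}|p_l|^2\Big|&\le C|w_l|^2+o(1),\\
\gamma_l^{-1}|\dot p_l|&\le C\Big(\big||p_l|^2-P^2\big|+\big||p_l'|^2-P^2\big|+|w_l|^2\Big)+C_\Lambda\eps+o(1),
\end{align*}
and likewise for $p_l'$. Integrating both bounds with \eqref{envelope} gives
\[|p_l-P|+|p_l'-P|\le\zeta_l(t):=C\delta^2e^{2\sigma\gamma_l(t-\tau_k)}+C_\Lambda\eps T.\]
Consequently
\[\big|\gamma_l^{-1}\dot w_l-Lw_l-f_l\big|\le C\zeta_l|w_l|+C_\Lambda\eps|w_{l-1}|+o(1),\qquad f_l:=\big(0,\ \im J_le^{17\im(\gamma_{l+1}-\gamma_l)t}\,\bar a_{l+1}\big).\]
For the smallest $l$ we have $w_{l-1}=o(1)$, because $\gamma_{l-1}^{-1}\dot w_{l-1}$ is bounded and $\gamma_{l-1}T/\gamma_k=o(1)$. For $l<k$ we use $|f_l|\le C_\Lambda\eps|w_{l+1}|$. Put $D:=D_k(\tau_k)$ and
\[I(t):=\one_{k=n}\sqrt\eps\,v+e^{-\sigma\gamma_kt}\gamma_k\int_0^te^{\gamma_k(t-t')L}f_k(t')\,\df t'.\]
Since $\norm{e^{\gamma_ltL}}\le Ce^{\sigma\gamma_kt}$, Duhamel's formula yields
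\begin{equation}\label{duhamel}
\big|e^{-\sigma\gamma_kt}w_l(t)-\one_{l=k}I(t)\big|\le(C\delta^2+C_\Lambda\eps T^2)D+o(1)\le\tfrac\delta{10}D+o(1).
\end{equation}

\emph{Step 2: the forcing.} We show that there is $X\in\C$ such that, for $t\le T/\gamma_k$,
\begin{equation}\label{X}
\eps^2\le|X|e^{\sigma\gamma_k\tau_{k+1}}\le\sqrt\eps,\qquad|I(t)|\le\tfrac32|X|,\qquad|I(t)-Xv|\le\tfrac\delta{10}|X|\ \text{ if }t\ge\tau_{k+1}.
\end{equation}
Lemma \ref{fourmodes}, applied with $2T$, gives $|a_{k+1}|\le5$. For $k=n$ it follows that $|I(t)-\sqrt\eps v|\le C_\Lambda\eps$, and we take $X=\sqrt\eps$.

Let $k<n$ and $X_0:=|J_k|e^{-\sigma\gamma_k\tau_{k+1}}$. By \eqref{envelope} for $k+1$, we have $e^{-\sigma\gamma_kt}|f_k(t)|\le X_0$ for $t\le\tau_{k+1}$. Afterwards, $e^{-\sigma\gamma_kt}|f_k(t)|\le5X_0e^{-\sigma\gamma_k(t-\tau_{k+1})}$. So the stable component of $I$ is always $O(X_0)$, and the unstable component $X(t)v$ changes by $O(X_0)$ after the time $\tau_{k+1}$.

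For $t\le\tau_{k+1}$ we write
\[y=(\gamma_{k+1}-\gamma_k)(t-\tau_{k+1}),\qquad a_{k+1}(t)=e^{\sigma\gamma_{k+1}(t-\tau_{k+1})}\phi(y),\]
with $\phi=0$ for $t<0$. Then $|\phi|\le\delta$. By the induction hypothesis, $|\phi-\xi_{k+1}v_1|\le\delta^2$ for $-S(1-q^{-1/2})\le y\le0$. The choice of $S$ gives, up to a constant factor of modulus one,
\[X(t)=\frac{\lambda X_0}{q_k-1}\int_{-\infty}^ye^{(\sigma+17\im)y'}\overline{\phi(y')}\,\df y'=\frac{\lambda X_0}{q_k-1}\Big[\frac{\overline{\xi_{k+1}v_1}}{\sigma+17\im}\,e^{(\sigma+17\im)y}+O(\delta^2)\Big].\]
Let $X:=X(\tau_{k+1})$. Then $|X|\eqsim\delta X_0/(q_k-1)$ with absolute constants, and $|X(t)|\le(1+C\delta)|X|$ for $t\le\tau_{k+1}$. In particular $X_0\le C\delta^2|X|$. Thus whatever room $k+1$ does after the time $\tau_{k+1}$, it cannot undo its earlier effect. Together with $|J_k|\eqsim_\Lambda\eps$, these bounds prove \eqref{X}.

\emph{Step 3: conclusion.} We have $|X|\ge\eps^2e^{-\sigma T}$, so the terms $o(1)$ are at most $\frac\delta{10}|X|$ for large $k$. From \eqref{duhamel} and \eqref{X} we get $D\le2|X|$. Let $s_*:=\gamma_k(\tau_k-\tau_{k+1})$. If $\tau_k<T/\gamma_k$, then $\delta=De^{\sigma\gamma_k\tau_k}\le2\sqrt\eps\,e^{\sigma s_*}$. Otherwise $s_*\ge T(1-q^{-1/2})$. In both cases $s_*\ge S$, because $\eps$ is small.

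We may therefore use the last estimate of \eqref{X} at $t=\tau_k$, and \eqref{duhamel} gives $D\ge|X|/2$. Hence $\delta\ge De^{\sigma\gamma_k\tau_k}\ge\frac12\eps^2e^{\sigma s_*}$. Since $T=\eps^{-1/3}$, this excludes the second case, so that $e^{\sigma\gamma_k\tau_k}=\delta/D$. Put $\xi_k:=\delta X/D$. Then $|\xi_k|\ge\delta/2$, and for $\tau_{k+1}\le t\le\tau_k$,
\[\big|e^{\sigma\gamma_k(\tau_k-t)}w_k(t)-\xi_kv\big|\le\frac\delta D\cdot\frac\delta{10}\big(D+2|X|\big)\le\delta^2.\]
This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunique}]
By the H\"older and Sobolev inequalities, multiplication by $e_m$ has norm $\lesssim\norm{e_m}_{L^\infty}+\norm{\nabla e_m}_{L^3}$ on $L^2(M)$, $L^4(M)$ and $H^1_0(M)$. So Theorem \ref{main} applies, as in Section 3. Choose each $\psi_l$ even or odd. Then all steps of the scheme in Section \ref{construction} preserve odd functions, and the resulting solution $u$ is odd.

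Next, take solutions $u^n$ with initial values $u_0^n$. By \eqref{moments}, Proposition \ref{compact} applies to them with $\theta^n_m(t)=t$. It yields a solution $\tilde u$ with initial value $u_0$. Fix $Z_0$ and $k\ge k_1$. By \eqref{Z} and Proposition \ref{domino}, each $u^n$ with $n\ge k$ satisfies \eqref{event} with probability at least $1-C'/Z_0^2$, where $C'$ is independent of $n$, $k$ and $Z_0$. By \eqref{conv}, the same holds for $\tilde u$. The coefficients $c_{k,\ia}$ and $c_{k,\ib}$ of an odd function vanish. Since $T/\gamma_k\to0$ and $Z_0$ is arbitrary, the probability that $\tilde u$ is odd throughout $[0,t]$ is zero for every $t>0$.
\end{proof}

If all $e_m$ vanish, almost every path of $u$ and of $\tilde u$ solves the deterministic equation. The scheme then conserves the energy, so by weak lower semicontinuity the energy of these paths is at most $\en(u_0)$.

\appendix
\section{Test functions for small windows}

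\begin{Lemma}\label{window}
There is an absolute constant $c_*>0$ with the following property. Let $k$ be large, $h=h_k$ and $j\in\N^3$. Then there are real functions $\Psi_j\in H^1_0(r_k^{-1}M)$ and $\rho_j\in L^{4/3}$, supported in the closure of $R_{-1}\cup R_0\cup R_1$, such that
\begin{gather}
\int\nabla U\cdot\nabla\Psi_j-\mu_j\int U\Psi_j=\int U\rho_j,\qquad U\in H^1_0(r_k^{-1}M),\label{quasi}\\
\norm{\Psi_j-\varphi_j}_{L^6}\lesssim h^{3/2}|j|,\qquad\norm{\rho_j}_{L^{4/3}}\lesssim h^3|j|^3.\nonumber
\end{gather}
If $(k',l)\sim(k,j)$ and $\varphi=\varphi_{k',l}(r_k\,\cdot)$, then, with $\Gamma$ from \eqref{Gamma},
\begin{equation}\label{coupling}
\int\varphi\rho_j=r_k^{-1}\Gamma_{kj,k'l}+O(h^4|j|^3).
\end{equation}
The implied constants depend only on $\Lambda$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} Let $G$ be a disc of radius $h_G\eqsim h$ in a plane $\Sigma$. Let $\mathcal W$ be the completion of $C_c^\infty(\R^3\setminus(\Sigma\setminus G))$ in the norm $\norm{\nabla\phi}_{L^2}$. The trace inequality $\norm\phi_{L^4(\Sigma)}\lesssim\norm{\nabla\phi}_{L^2}$ gives $\norm\phi_{L^1(G)}\lesssim h^{3/2}\norm{\nabla\phi}_{L^2}$. So for real $g\in L^\infty(G)$ there is a unique $W_g\in\mathcal W$ with $\int\nabla W_g\cdot\nabla\phi=\int_Gg\phi$ for all $\phi\in\mathcal W$, and
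\[\norm{W_g}_{L^6}\lesssim\norm{\nabla W_g}_{L^2}\lesssim h^{3/2}\norm g_\infty,\qquad\norm{W_g}_{L^1(G)}\lesssim h^3\norm g_\infty.\]
By scaling, $\int_GW_1=\norm{\nabla W_1}_{L^2}^2=c_*h_G^3$, which defines $c_*>0$.

On each side of $\Sigma$, the function $W_g$ is the Poisson integral of its trace. The Poisson kernel is $O(|x|^{-2})$ and hence locally in $L^{4/3}$. Thus $W_g$ is $O(h^3\norm g_\infty)$ in $L^{4/3}$ of any ball of fixed radius. The same bound holds pointwise for $W_g$ and $\nabla W_g$ at distance $\gtrsim1$ from $G$.

\emph{Step 2.} For each of the four windows $G$ of $R_0$ in $r_k^{-1}M$, let $W_G:=W_g$ with $g=\partial_{\mathbf n}\varphi_j$. Let $\chi_G$ be a smooth cut-off, independent of $k$, which equals one near the centre of $G$. We take it supported in a ball which meets only the two adjacent rooms and their common face, and no other window. Put
\[\Psi_j:=\varphi_j-\sum_G\chi_GW_G,\qquad\rho_j:=\sum_G\big(2\nabla W_G\cdot\nabla\chi_G+W_G\Delta\chi_G+\mu_j\chi_GW_G\big).\]
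The norm estimates follow from Step 1. Green's formula and the equation for $W_G$, tested with $\chi_GU$, give
\begin{align*}
\int\nabla U\cdot\nabla\varphi_j&=\mu_j\int U\varphi_j+\sum_G\int_GU\partial_{\mathbf n}\varphi_j,\\
\int\nabla U\cdot\nabla(\chi_GW_G)&=\int_GU\partial_{\mathbf n}\varphi_j-\int U\big(2\nabla W_G\cdot\nabla\chi_G+W_G\Delta\chi_G\big).
\end{align*}
This proves \eqref{quasi}. Finally, $\varphi$ is a Dirichlet eigenfunction of its room with eigenvalue $\mu_j$. We take $U=\varphi$ in \eqref{quasi} and apply Green's formula in that room to get
\[\int\varphi\rho_j=\sum_G\int_G\Psi_j\,\partial_{\mathbf n}\varphi=-\sum_G\int_GW_G\,\partial_{\mathbf n}\varphi,\]
where $G$ runs through the windows common to that room and $R_0$. Both normal derivatives are $O(|j|)$ and vary by $O(h|j|^2)$ on $G$. Replacing them by their values at the centre and using Step 1 gives \eqref{coupling}.
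\end{proof}

\begin{thebibliography}{99}
\bibitem{BFMZ} Z.~Brze\'zniak, B.~Ferrario, M.~Maurelli, M.~Zanella, \emph{Global well posedness and ergodic results in regular Sobolev spaces for the nonlinear Schr\"odinger equation with multiplicative noise and arbitrary power of the nonlinearity}, arXiv:2406.19214.
\bibitem{BHW} Z.~Brze\'zniak, F.~Hornung, L.~Weis, \emph{Martingale solutions for the stochastic nonlinear Schr\"odinger equation in the energy space}, Probab. Theory Related Fields 174 (2019), 1273--1338.
\bibitem{BHW3} Z.~Brze\'zniak, F.~Hornung, L.~Weis, \emph{Uniqueness of martingale solutions for the stochastic nonlinear Schr\"odinger equation on 3d compact manifolds}, arXiv:1808.10619.
\bibitem{BGT} N.~Burq, P.~G\'erard, N.~Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.
\bibitem{C} T.~Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
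\bibitem{Ch} M.~Christ, \emph{Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation}, arXiv:math/0503366.
\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.
\bibitem{GK} I.~Gy\"ongy, N.~Krylov, \emph{On the splitting-up method and stochastic partial differential equations}, Ann. Probab. 31 (2003), 564--591.
\bibitem{H} F.~Hornung, \emph{The stochastic nonlinear Schr\"odinger equation in unbounded domains and manifolds}, arXiv:1906.08638.
\bibitem{HQSZ} T.~Y.~Hou, X.~Qin, P.~Song, W.~Zhang, \emph{A viscous cascade construction of nonunique Leray--Hopf solutions to the unforced 3D Navier--Stokes equations}, arXiv:2611.06117.
\bibitem{KR} N.~V.~Krylov, B.~L.~Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math. 16 (1981), 1233--1277.
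\bibitem{Ku} T.~G.~Kurtz, \emph{The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities}, Electron. J. Probab. 12 (2007), 951--965.
\bibitem{OSY} N.~Okazawa, T.~Suzuki, T.~Yokota, \emph{Energy methods for abstract nonlinear Schr\"odinger equations}, Evol. Equ. Control Theory 1 (2012), 337--354.
\bibitem{O} M.~Ondrej\'at, \emph{Stochastic nonlinear wave equations in local Sobolev spaces}, Electron. J. Probab. 15 (2010), 1041--1091.
\bibitem{Pa} S.~Palasek, \emph{Non-uniqueness in the Leray--Hopf class for a dyadic Navier--Stokes model}, arXiv preprint, 2024.
\bibitem{Pe} Q.~Peng, \emph{Sharp non-uniqueness of singular solutions to the one-dimensional periodic cubic nonlinear Schr\"odinger equation}, arXiv:2608.07866.
\bibitem{SvW} M.~Sauerbrey, J.~van Winden, \emph{The Schr\"odinger equation with fluctuating nonlinearity in the energy space}, arXiv:2609.10417.
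\bibitem{T} T.~Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. 29 (2016), 601--674.
\bibitem{Vl} M.~V.~Vladimirov, \emph{On the solvability of a mixed problem for a nonlinear equation of Schr\"odinger type}, Dokl. Akad. Nauk SSSR 275 (1984), 780--783.
\bibitem{W} M.~I.~Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.
\bibitem{Z} D.~Zhang, \emph{Stochastic nonlinear Schr\"odinger equations in the defocusing mass and energy critical cases}, arXiv:1811.00167.
\end{thebibliography}
\end{document}
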